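# An elementary proof of the radical embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdmann, Holm, Iyama and Schröer proved that a subalgebra $A$ of a representation-finite algebra $B$ with the same radical $J$ has representation dimension at most three. We give a simpler proof. It rests on one observation: if $K$ is an $A$-submodule of a $B$-module, then $JK$ is a $B$-submodule. This allows us to use the obvious approximation of a module, given by generators of a Hom-space, and to control its kernel by a single formula.

## 1. Introduction

Algebras are Artin algebras over a commutative artinian ring $k$, for instance finite-dimensional algebras over any field. Subalgebras contain the identity. Modules are finitely generated, and are left modules unless stated otherwise. We write $D$ for the standard duality and $\operatorname{add}M$ for the class of direct summands of finite direct sums of copies of $M$.

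Auslander's *representation dimension* $\operatorname{repdim}A$ is the least value of $\operatorname{gldim}\operatorname{End}_A(M)$ over all $M$ with $A\oplus DA\in\operatorname{add}M$ [A].

**Theorem** (Erdmann–Holm–Iyama–Schröer). *Let $A$ be a subalgebra of a representation-finite algebra $B$, and suppose that $J=\operatorname{rad}A$ is a two-sided ideal of $B$. Let $N$ be the direct sum of the indecomposable $B$-modules, one from each isomorphism class, regarded as an $A$-module. Put $M=A\oplus DA\oplus N$. Then*
$$\operatorname{gldim}\operatorname{End}_A(M)\le 3 .$$
*In particular, $\operatorname{repdim}A\le 3$.*

The case $\operatorname{rad}A=\operatorname{rad}B$, over a field, is the main theorem of [EHIS], Theorem 1.1. A remark there notes that it is enough for $J$ to be an ideal of $B$. By Igusa and Todorov [IT], the conclusion implies that $A$ has finite finitistic dimension.

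### Previous work

The simplest earlier proof known to me is the original one. For a module $X$, it builds a special map from $\operatorname{add}M$ onto $X$ whose kernel can be computed. This takes four steps.

1. Form the coinduced module $\operatorname{Hom}_A(B,X)$ and establish the adjunction property of the evaluation map $\epsilon\colon\operatorname{Hom}_A(B,X)\to X$ [EHIS, Lemma 2.2].
2. Show that $\operatorname{Ker}\epsilon$ and $\operatorname{Cok}\epsilon$ are semisimple, using the bimodule $B/A$ and a long exact Ext sequence [EHIS, Lemma 2.3].
3. Lift a projective cover $P\to\operatorname{Cok}\epsilon$ to $X$, obtaining a map $\operatorname{Hom}_A(B,X)\oplus P\to X$.
4. Express the kernel of this map, by a pullback, as an extension of $JP$ by $\operatorname{Ker}\epsilon$, and split that extension by using the adjunction again.

Iyama [I, §1.3] developed resolutions by coinduced modules for arbitrary ring homomorphisms. The bound $\operatorname{repdim}A\le3$ is also known for torsionless-finite algebras (see Ringel [R]). Chen, Chen, Wen and Xia [CCWX] recently obtained it for tame algebras over algebraically closed fields. The theorem above also applies to wild algebras, such as $k[x,y,z]/(x,y,z)^2\subset (k[t]/(t^2))^3$.

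### What is new

The proof below removes all four steps. No special map to $X$ is constructed: we take any finite set of generators of $\operatorname{Hom}_A(A\oplus N,X)$. The non-projective part $K$ of the resulting kernel lies in a $B$-module $Y$, and formula (2) below shows that
$$K\ \text{ is a direct summand of }\ Y\oplus K/JK .$$
There is no coinduction, adjunction, Ext group, projective cover or pullback.

I retain from [EHIS] the module $M$, the use of Auslander's reduction, and the use of $J$ and $DJ=DA/\operatorname{soc}DA$ as $B$-modules, including the way maps from injectives are handled. The splitting is in the spirit of Schanuel's lemma. For torsionless $K$, the $B$-module structure on $JK$ appears in work of Wang and Xi on the finitistic dimension [WX, §3.2].

Section 2 is the complete proof and uses no result from these papers. Section 3, which is not needed for the theorem, shows that the same formula also gives the approximation step in the torsionless-finite and tame cases.

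## 2. The proof

All maps are $A$-linear and are composed from right to left. We regard $B$-modules as $A$-modules by restriction, so every $B$-module lies in $\operatorname{add}N$. We use two elementary facts.

**(a)** *The modules $J$ and $DJ$, and all semisimple $A$-modules, lie in $\operatorname{add}N$.*

Since $J$ is an ideal of $B$, the modules $J$, $DJ$ and $B/J$ are $B$-modules. The last is annihilated by $J$, so it is semisimple over $A$ and its submodule $A/J$ is a direct summand.

**(b)** *If $K$ has no nonzero projective summand, then every map $K\to A$ has image in $J$. Dually, if $X$ has no nonzero injective summand, then every map $DA\to X$ factors through $DJ$.*

For a primitive idempotent $e$, a map $K\to Ae$ cannot be onto, since it would split. Its image therefore lies in the unique maximal submodule $Je$. For the second statement, apply the first to the right module $DX$.

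### Step 1. Auslander's reduction

Put $\Gamma=\operatorname{End}_A(M)$. The functor $H=\operatorname{Hom}_A(M,-)$ is left exact and identifies $\operatorname{add}M$ with the projective right $\Gamma$-modules. Hence every right $\Gamma$-module $T$ fits into an exact sequence
$$0\to H(X)\to H(M_1)\to H(M_0)\to T\to 0,$$
where $X$ is the kernel of a map $M_1\to M_0$ in $\operatorname{add}M$.

It therefore suffices to show that $\operatorname{pd}H(X)\le1$ for every $A$-module $X$. Injective modules lie in $\operatorname{add}M$, so we may assume that $X$ has no nonzero injective summand.

### Step 2. The obvious approximation

Let
$$g\colon G=(A\oplus N)^r\longrightarrow X$$
be a map whose $r$ components generate $\operatorname{Hom}_A(A\oplus N,X)$ over $k$. Every map to $X$ from a module in $\operatorname{add}(A\oplus N)$ factors through $g$. By (a) and (b), so does every map $DA\to X$. Thus
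$$0\to H(\operatorname{Ker}g)\to H(G)\to H(X)\to0$$
is exact, and it remains to prove that $\operatorname{Ker}g\in\operatorname{add}M$.

### Step 3. The splitting

Write $\operatorname{Ker}g=K\oplus P$, where $P$ is projective and $K$ has no nonzero projective summand. Let $p\colon\operatorname{Ker}g\to K$ be the projection. By (b),
$$K\subseteq Y:=(J\oplus N)^r\subseteq G .$$

Now $Y$ is a $B$-module, and $JK$ is a $B$-submodule of $Y$ because $BJ=J$. So $Y/JK$ is a $B$-module. By Step 2, the map $Y/JK\to X$ induced by $g$ factors through $g$. Writing bars for classes modulo $JK$, we obtain a map $h\colon Y/JK\to G$ with
$$g(h(\bar y))=g(y)\qquad\text{for all }y\in Y. \tag{1}$$

Define
$$\rho\colon Y\oplus K/JK\longrightarrow K,\qquad \rho(y,\bar z)=p\bigl(y-h(\bar y)+h(\bar z)\bigr). \tag{2}$$
The argument of $p$ lies in $\operatorname{Ker}g$, since by (1) its image under $g$ is $g(y)-g(y)+g(z)=0$.

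For $z\in K$ we have $\rho(z,\bar z)=z$. Hence $K$ is a direct summand of $Y\oplus K/JK$. Here $Y$ is a $B$-module and $K/JK$ is semisimple, so $K\in\operatorname{add}N$ by (a). Therefore $\operatorname{Ker}g=K\oplus P\in\operatorname{add}M$. ∎

## 3. The same argument without $B$

The proof uses only two properties of $N$.

**Proposition.** *Let $A$ be an algebra with radical $J$, and let $N$ be an $A$-module such that:*

1. *$J$ and $DJ$ lie in $\operatorname{add}N$;*
2. *for every $s$, every submodule $K\subseteq N^s$ has a submodule $L$ such that $N^s/L$ and $K/L$ lie in $\operatorname{add}N$.*

*Then $\operatorname{gldim}\operatorname{End}_A(A\oplus DA\oplus N)\le3$.*

*Proof.* Steps 1 and 2 are unchanged. In Step 3, condition 1 lets us regard $Y=(J\oplus N)^r$ as a direct summand of some $N^s$. Choose $L\subseteq K$ as in condition 2. Then $Y/L$ is a summand of $N^s/L$, so it lies in $\operatorname{add}N$. With $L$ in place of $JK$, formulas (1) and (2) show that $K$ is a summand of $Y\oplus K/L\in\operatorname{add}N$. ∎

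The theorem is the case $L=JK$. Another choice of $L$ gives the following.

**Corollary.** *Let $F$ and $S$ be $A$-modules such that $\operatorname{add}F$ is closed under quotients, $\operatorname{add}S$ is closed under submodules, and $J,DJ\in\operatorname{add}(F\oplus S)$. Then $\operatorname{repdim}A\le3$.*

*Proof.* Put $N=F\oplus S$. For $K\subseteq F^s\oplus S^s$, take $L=K\cap F^s$. Then $N^s/L\cong(F^s/L)\oplus S^s$, and $K/L$ embeds in $S^s$. Both lie in $\operatorname{add}N$. ∎

Write $\operatorname{Fac}Z$ and $\operatorname{Sub}Z$ for the classes of quotients and of submodules of the modules $Z^n$. Call a class *finite* if it contains only finitely many indecomposables up to isomorphism. The corollary recovers two known bounds from the corresponding finiteness results, which we quote and do not reprove.

- **Torsionless-finite algebras.** If $\operatorname{Sub}A$ is finite, then so is $\operatorname{Fac}DA$ [R, (3.2)]. Taking $\operatorname{add}S=\operatorname{Sub}A$ and $\operatorname{add}F=\operatorname{Fac}DA$ gives $\operatorname{repdim}A\le 3$, which is [R, (4.2)].
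- **Tame algebras.** If $A$ is tame over an algebraically closed field, then $\operatorname{Fac}J$ is finite [CCWX, Proposition 5.2]. The same statement for $A^{\mathrm{op}}$ shows, by duality, that $\operatorname{Sub}DJ$ is finite. Taking $\operatorname{add}F=\operatorname{Fac}J$ and $\operatorname{add}S=\operatorname{Sub}DJ$ gives the bound of [CCWX].
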